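\documentclass[pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Rmax}{R_{\max}}
\begin{document}
\title{Divide and conquer resonance: proof of existence and optimal gain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a majority-rule Ising model with quenched attractive and repulsive links, driven by a periodic signal of amplitude $a$. Simulations and a mean-field approximation have indicated that its response peaks at an intermediate fraction of repulsive links. We prove this without approximating the dynamics. On random networks of large mean degree the resonance occurs for every subthreshold amplitude and every frequency, and its height does not vanish as the degree grows. On square lattices and rings, for weak and suitably slow signals, the peak amplification approaches $16/(\pi^2a^2)$, a value that no system of binary units can exceed.
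\end{abstract}
\maketitle

\section{Introduction}

A nonlinear system may follow a weak periodic signal better when it is somewhat disordered. If the disorder is noise, this is stochastic resonance \cite{SR}, an effect also found in majority-rule models of opinion formation \cite{KZ}. Tessone et al.\ \cite{TMTG} showed that quenched diversity among the units has a similar effect.

Vaz Martins, Toral and Santos \cite{VTS} found that disorder in the signs of the interactions is enough. In their simulations of a forced Ising network the amplification was largest at an intermediate probability $p$ of repulsive links. Their mean-field approximation reproduced the peak qualitatively, and predicted that the amplification region shrinks as $k^{-1/2}$ with the mean degree $k$. The effect was later found in globally coupled bistable units, where an approximate spectral analysis locates the peak \cite{VLMT}, and in van der Pol oscillators \cite{VT}. Repulsive bonds can also lower the optimal noise level \cite{PGK}. Related studies treat forced voter models with contrarians \cite{GRV} and the unforced majority-vote model on signed graphs \cite{Kraw}.

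These works rest on simulations or on approximations of the dynamics. Rigorous results exist for stochastic resonance in two-state chains \cite{IP} and for majority dynamics with a constant bias and attractive links \cite{CMQR}. We know of no proof that repulsive links produce a resonance, nor of any determination of its largest possible height. The difficulty is that symmetric random couplings make the system a spin glass, whose magnetization obeys no closed equation.

Here we address both questions for the model of \cite{VTS}. Section \ref{sec:model} defines the model and states the results. Section \ref{sec:random} proves the resonance on random networks. Section \ref{sec:mech} describes a nucleation mechanism, first microscopically and then macroscopically, and proves that it gives the largest possible gain. Section \ref{sec:end} contains the conclusions and the cases left open.

\section{Model and results}
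\label{sec:model}

\subsection{Model}

Spins $\mu_i=\pm1$ occupy the $N$ nodes of an undirected network. Each link independently has weight $\omega_{ij}=-\kappa<0$ with probability $p$ and weight $1$ otherwise. Unlinked pairs have $\omega_{ij}=0$. The local field is $h_i=\sum_j\omega_{ij}\mu_j$. We put $\sigma_i=\sign h_i$, with $\sigma_i=\mu_i$ if $h_i=0$.

The signal is $f(t)=a\sin\Omega t$, with period $T=2\pi/\Omega$. We use the continuous-time form of random sequential updating, in which each node has a Poisson clock of rate one. When its clock rings,
\begin{equation}
\mu_i\to
\begin{cases}
\sign f(t)&\text{with probability }|f(t)|,\\
\sigma_i&\text{otherwise.}
\end{cases}
\end{equation}
We call the first event a \emph{kick} and the second a \emph{consultation}. We assume $0<a<1/2$, which is the subthreshold range of the fully connected ferromagnet under slow forcing.

With $m=N^{-1}\sum_i\mu_i$, the spectral amplification factor measured over $n$ periods is
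\begin{equation}
R_n=\frac{4}{a^2}\left\langle\left|\frac1{nT}\int_0^{nT}m(t)e^{-i\Omega t}dt\right|^2\right\rangle ,
\end{equation}
where $\langle\cdot\rangle$ averages over networks and dynamics. The factor studied in \cite{VTS} is $R=\lim_{n\to\infty}R_n$.

On a given network, the process observed once per period is a finite Markov chain that can reach the all-minus state from any state in one step. It therefore has a unique periodic regime, and $R$ does not depend on the initial state. We work in this regime unless stated otherwise, and write an overline for the average over a period. By the ergodic theorem, a given network contributes $4a^{-2}|\overline{\langle m\rangle e^{-i\Omega t}}|^2$ to $R$, with $\langle m\rangle$ computed on that network. Averaging $m$ over networks first gives a lower bound on $R$. Since $|m|\le1$ and $\overline{|\sin\Omega t|}=2/\pi$,
\begin{equation}
R,\ R_n\le \Rmax\equiv\frac{16}{\pi^2a^2}.
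\label{rmax}
\end{equation}

With $G=N^{-1}\sum_i\sigma_i$, the magnetization obeys exactly
\begin{equation}
dm=\left[-m+f+(1-|f|)G\right]dt+dX.
\label{drift}
\end{equation}
The martingale $X$ has jumps of size $2/N$ at total rate at most $N$. Over an interval of fixed length, it moves by more than a fixed $z>0$ with probability at most $2e^{-cN}$, where $c>0$ depends only on $z$ and the length. Averaging (\ref{drift}) gives
\begin{equation}
(1+i\Omega)\overline{\langle m\rangle e^{-i\Omega t}}
=\overline{\left[f+(1-|f|)\langle G\rangle\right]e^{-i\Omega t}}.
\label{fourier}
\end{equation}
The function $|f|$ has no component of frequency $\Omega$, so a constant $\langle G\rangle$ gives the unamplified value $1/(1+\Omega^2)$. Below, $c$ and $C$ denote positive constants that may change from one use to the next.

\subsection{Analytical results}

We first consider random networks in which each pair is linked independently with probability $k/N$. Here $o(1)$ refers to $k\to\infty$, uniformly in $N\ge k$. This covers both the complete graph and the thermodynamic limit at a large fixed degree.

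\emph{Result 1 (existence).} Fix $\kappa>0$, $a<1/2$ and $\Omega>0$. Then $R(0)=1/(1+\Omega^2)+o(1)$ and $R(1)=o(1)$. There are $\Delta>0$ and $C$, independent of $k$ and $N$, such that for all large $k$
\begin{equation}
\max_pR(p)\ge\frac1{1+\Omega^2}+\Delta,
\label{peak}
\end{equation}
and every maximizer $p_c$ satisfies $|p_c-1/(1+\kappa)|\le C/\sqrt k$. One value of $\Delta$ serves for all $\Omega\le1$, so slow signals have a gain above one.

\emph{Result 2 (explicit gains).} (a) Fix $\kappa>0$. If $a<1/2$ is close enough to $1/2$ and $\Omega$ is small enough, then $\max_pR>4.6$ for all large $k$. (b) For any $a<1/2$ and all small enough $\Omega$, we have $R(1-1/k)\ge0.11/a^2$ whenever $k$ is large and $\kappa\le1/(2k)$.

On the two regular topologies of \cite{VTS}, the bound (\ref{rmax}) is asymptotically attained. We now take $\kappa=1$ and $\Omega=a^\gamma$, and $o(1)$ refers to $a\to0$.

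\emph{Result 3 (square lattice).} Take the periodic $L\times L$ lattice with the Moore neighborhood ($k=8$), with $2<\gamma<7/3$ and $L\ge\log^2(1/a)$. There is an absolute constant $C$ such that, for every fixed $p\in(0,1)$ and uniformly in $L$,
\begin{align}
R(p)&\ge[1-Cp-o(1)]\,\Rmax,\label{low}\\
R(1)&\le[1/9+o(1)]\,\Rmax.\label{anti}
\end{align}
If also $N\le a^{-(\gamma-2)/4}$, then $R(0)=1+o(1)$. With no upper limit on $N$, for an all-minus initial state and any fixed $n$, the factor $R_n$ obeys (\ref{low}) and (\ref{anti}), and $R_n(0)=o(\Rmax)$.

\emph{Result 4 (ring).} Take a ring with $k=2r\ge4$ neighbors and $r<\gamma<r+1$. For fixed small $p>0$ and fixed $N\ge p^{-2}$, the bounds (\ref{low}) and (\ref{anti}) hold with $C$ depending only on $k$, and $R(0)=o(\Rmax)$.

In Results 3 and 4 the probability $p$ can be as small as we wish. A small admixture of repulsive links thus turns an almost immobile magnetization into an almost perfect square wave.

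\section{Large-connectivity approach}
\label{sec:random}

\emph{Local fields.} Put $J=\sqrt k\,[1-(1+\kappa)p]$ and $W_{ij}=\omega_{ij}/\sqrt k-J/N$, including $i=j$. Then
\begin{equation}
h_i/\sqrt k=Jm+(W\mu)_i .
\end{equation}
As $\mu$ is correlated with $W$, we need a bound valid for all configurations at once. It plays the role that the expander mixing lemma has in unsigned majority dynamics \cite{MNT}.

Let $K=\max(1,\kappa)$, so that $|J|\le K\sqrt k$. The entries of $W$ above the diagonal are independent and centered, with variance at most $K^2/N$ and modulus at most $2K/\sqrt k$. Take $x,y\in\{0,\pm1\}^N$. The off-diagonal part of $x\cdot Wy$ has variance at most $2K^2\|x\|^2\|y\|^2/N$, and the diagonal part is at most $KN/\sqrt k$ in modulus. By Bernstein's inequality, with $B=12K$,
\begin{equation}
|x\cdot Wy|\le B\left(\|x\|\,\|y\|+N/\sqrt k\right)
\end{equation}
except with probability $2e^{-4N}$. There are $9^N$ pairs, so this holds for all of them except with probability $e^{-N}$. The exceptional networks contribute $o(1)$ to every average and will be ignored.

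Let $d=\|y\|^2/N$, and let $\nu$ be the fraction of nodes with $|(Wy)_i|\ge s$. Choose $x_i=\sign(Wy)_i$ on these nodes and $x_i=0$ elsewhere. Then $s\nu\le B\sqrt{\nu d}+B/\sqrt k$, and hence
\begin{equation}
\nu\le\frac{B^2d}{s^2}+\frac{2B}{s\sqrt k}.
\label{mix}
\end{equation}
Taking $y=\mu$ and $s=|Jm|\le K\sqrt k$, we obtain for every configuration with $Jm\ne0$
\begin{equation}
|G-\sign(Jm)|\le\frac{C_1}{(Jm)^2},
\label{G}
\end{equation}
where $C_1$ depends only on $\kappa$.

\emph{The repulsive side.} For $J<0$, Eq.~(\ref{G}) and $|G|\le1$ give $mG\le-|m|+\sqrt{2C_1}/|J|$. As $|f|<1/2$, Eq.~(\ref{drift}) implies
\begin{equation}
\frac{d}{dt}\langle m^2\rangle\le-2\langle m^2\rangle+\frac{2\sqrt{2C_1}}{|J|}+\frac4N .
\end{equation}
Consequently
\begin{equation}
R\le C/|J|+o(1)\qquad(J<0).
\label{negside}
\end{equation}

\emph{The attractive side.} We next show that the periodic regime is ordered when $J$ is large. Put $u=(1-2a)/4$ and take a small $\eta\le u$, to be fixed below. Assume $C_1/(J\eta)^2\le u/2$. By (\ref{drift}) and (\ref{G}), the drift of $|m|$ is then at least $u/2$ whenever $\eta\le|m|\le3u$.

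Let $2/N\le z\le u/3$. Suppose that $|m(s)|\ge\eta+3z$ and that $X$ stays within $z$ of $X(s)$ on $[s,s+8]$. Integrating from $s$, or from the last time at which $|m|$ exceeded $3u$, gives on this interval
\begin{equation}
|m(t)|\ge\min\{3u,\ |m(s)|+u(t-s)/2\}-3z.
\label{push}
\end{equation}
Iterate this with $z=u/3$. A state with $|m|\ge2u$ keeps $|m|\ge u$ over any fixed interval, and has $|m|\ge2u$ after the first two time units, except with probability $O(e^{-c_0N})$. Here $c_0>0$ depends only on $a$.

Suppose instead that $|m|<2\eta$ at a maximum of $f$, and select $\lceil4\eta N\rceil$ minus spins. Take $\eta\Omega\le1$. In the next $\eta$ time units each selected spin is kicked, and not otherwise updated, with probability at least $a\eta/4$. With probability at least $1/2$ the other spins have at most $2\eta N$ updates. If all this happens then $m\ge2\eta$. From any state with $|m|\ge2\eta$, Eq.~(\ref{push}) with $z=\eta/3$ leads to $|m|\ge2u$ with probability $1-o(1)$.

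Since $\eta\log(a\eta/4)\to0$, we can fix $\eta$ so that every state leads to $|m|\ge2u$, after a fixed number of periods, with probability at least $e^{-c_0N/2}$. Balancing entrances and exits in the periodic regime gives $\Pr(|m(t)|<2u)=O(e^{-c_0N/2})$.

Thus there is $J_0$ such that for $J\ge J_0$, with probability $1-o(1)$, $m$ keeps its sign and $|m|\ge u$ throughout any fixed interval. On each network the two signs have probability $1/2+o(1)$, by the symmetry $(\mu,t)\to(-\mu,t+T/2)$. Equation (\ref{G}) gives $\langle G\rangle=O(J^{-2})+o(1)$, and (\ref{fourier}) yields
\begin{equation}
R=\frac1{1+\Omega^2}+O(J^{-2})+o(1)\qquad(J\ge J_0).
\label{posside}
\end{equation}
The errors in (\ref{negside}) and (\ref{posside}) are uniform in $J$. These equations give the stated values of $R(0)$ and $R(1)$. Once (\ref{peak}) is proved, they also confine the maximizers to bounded $J$, which is the claim about $p_c$.

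\emph{The peak.} The idea is that spins oppose the majority mainly when the signal has weakened it, so that they reinforce the signal. We keep $J\ge J_0$ fixed as $k\to\infty$.

Let $\mu^+$ be the process with the same clocks and kicks as $\mu$, but in which every consultation returns $+1$. Then $\mu\le\mu^+$. The spins of $\mu^+$ are independent of each other and of the network. Their mean is the periodic solution of
\begin{equation}
\dot b=-b+f+1-|f|.
\label{b}
\end{equation}
Each $(W\mu^+)_i$ is, given $\mu^+$, a sum of independent terms of size $O(k^{-1/2})$, with mean tending to zero and variance tending to $\kappa$. Two such sums share only one matrix entry. By the central limit theorem for pairs, the empirical distribution of the $(W\mu^+)_i$ converges in probability to a centered Gaussian of variance $\kappa$. We write $Q(x)$ for the probability that this Gaussian exceeds $x$.

Let $g$ be the fraction of nodes with $\sigma_i=-1$, and $d$ the fraction with $\mu_i\ne\mu_i^+$. Let $g_+(t)$ and $d_+(t)$ be their means conditional on $m(t)>0$. A node is counted in $d$ exactly when its last update was a consultation that returned $-1$. As the sign of $m$ persists,
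\begin{equation}
d_+(t)=\int_{-\infty}^te^{s-t}(1-|f(s)|)\,g_+(s)\,ds+o(1).
\end{equation}
In particular $\overline{d_+}\le\overline{g_+}+o(1)$.

Fix $\epsilon>0$ and take $J$ large. By (\ref{drift}), (\ref{G}) and (\ref{b}), when $m>0$ we have $|m-b|\le\epsilon$ with probability $1-o(1)$. Apply (\ref{mix}) to $y=(\mu^+-\mu)/2$. The fraction of nodes with $|(W\mu-W\mu^+)_i|\ge\epsilon J$ is at most $\theta d+o(1)$, where $\theta=4B^2/(\epsilon J)^2$. Therefore
\begin{align}
g_+&\le Q\big(J(b-2\epsilon)\big)+\theta d_++o(1),\label{gup}\\
g_+&\ge Q\big(J(b+2\epsilon)\big)-\theta d_+-o(1).\label{glow}
\end{align}

Let $\beta=\min b$. From (\ref{b}), $1-2a\le\beta\le\overline b=1-2a/\pi$. At a time where $b=\beta$ we have $\dot b=0$, so $f-|f|=\beta-1$ and $\sin\Omega t\le-1/\pi$. We can thus choose $\epsilon$ so that $\sin\Omega t\le-1/4$ on the set $A=\{t:b(t)\le\beta+6\epsilon\}$. Let $\lambda>0$ be the fraction of time with $b\le\beta+\epsilon$. Averaging (\ref{glow}) and (\ref{gup}) gives
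\begin{align}
(1+\theta)\,\overline{g_+}&\ge\lambda\,Q\big(J(\beta+3\epsilon)\big)-o(1),\label{mass}\\
\overline{g_+1_{A^c}}&\le Q\big(J(\beta+4\epsilon)\big)+\theta\,\overline{g_+}+o(1).
\end{align}
As $J\to\infty$, both $\theta$ and the ratio of the second Gaussian tail to the first tend to zero. We fix $J$ so large that $\overline{g_+1_{A^c}}\le\overline{g_+}/18$ for all large $k$. Then
\begin{equation}
-\overline{(1-|f|)g_+\sin\Omega t}\ge\tfrac18\overline{g_+1_A}-\overline{g_+1_{A^c}}\ge\tfrac1{16}\overline{g_+}.
\end{equation}

The symmetry between the two signs gives $\langle G(t)\rangle=g_+(t+T/2)-g_+(t)+o(1)$. Keeping only the sine component on the right of (\ref{fourier}), we find
\begin{equation}
\sqrt{1+\Omega^2}\,\left|\overline{\langle m\rangle e^{-i\Omega t}}\right|\ge\frac a2+\frac{\overline{g_+}}8-o(1).
\end{equation}
By (\ref{mass}), $\overline{g_+}$ is bounded below independently of $k$ and $N$. This proves (\ref{peak}).

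Finally, as a function of the phase $\Omega t$, $b$ is jointly continuous in the phase and in $\Omega\in[0,1]$, with limit $1+f-|f|$ at $\Omega=0$. By compactness, $\epsilon$, a lower bound on $\lambda$, $J$ and hence $\Delta$ can be chosen uniformly for $\Omega\le1$. This completes Result 1.

\emph{Switching near threshold.} For Result 2(a), put $Q_0=Q(1+2B)$. Choose a small $\eta<Q_0/4$, and then a large $J$ with $C_1/(J\eta)^2\le\eta$. If $a$ is close to $1/2$ and $\Omega$ is small, both $b$ and $1-2|f|$ are at most $1/J$ during the two time units after each minimum of $f$.

During that time, whatever the previous history, $m=b-2d+o(1)\le1/J+o(1)$ in probability. Equation (\ref{mix}) with $y=(\mu^+-\mu)/2$ and $s=B$ gives $g\ge Q_0-d-o(1)$. As $G=1-2g$, the drift of $m$ is at most
\begin{equation}
-m+\frac1J-g\le-\frac32m-Q_0+\frac3{2J}+o(1).
\end{equation}
So $m$ falls below $-Q_0/2$ with probability $1-o(1)$.

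While $m\le-\eta$, Eq.~(\ref{G}) shows that the drift is within $\eta$ of $-m+f-(1-|f|)$. It is thus at most $-\eta$ for $-2\eta\le m\le-\eta$, as long as $1-2f\ge4\eta$. Hence $m$ stays below $-\eta$ until a phase $O(\sqrt\eta)$ before the next maximum of $f$. The mirror argument applies after that maximum. As $\eta$ and $\Omega$ become small, $m$ therefore approaches $f-(1-|f|)\sign\cos\Omega t$ in time-averaged mean. This waveform has
\begin{equation}
R=1+\frac{4(2-a)^2}{\pi^2a^2}\ge1+\frac{36}{\pi^2}>4.6,
\end{equation}
which proves Result 2(a).

\section{Mechanism}
\label{sec:mech}

\subsection{Microscopic point of view}

\emph{Cohesive sets.} Following Morris \cite{Morris}, and adapting his notion to signed links, we call a set of nodes \emph{cohesive} if each member has at least half of its total absolute link weight in attractive links to other members. Unions of cohesive sets are cohesive. Consultations cannot change a cohesive set whose spins all agree. In particular, once such a set is aligned with the signal, it stays aligned for the rest of the half-cycle.

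Let $S_0\subset\dots\subset S_j$ be cohesive sets, each with at most $r$ more nodes than the previous one. Suppose that $S_0$, which may be empty, is aligned, and that $|f|\ge\phi>0$ for the next $\tau$ time units. In each unit of time, a given node is kicked and not otherwise updated with probability at least $\phi/e$. So $S_j$ fails to be aligned at the end with probability at most
\begin{equation}
j\exp\left[-(\phi/e)^r\lfloor\tau/j\rfloor\right].
\label{grow}
\end{equation}
We will apply this between the times $\epsilon T$ and $2\epsilon T$ of a half-cycle, with $\epsilon$ small and fixed and $\phi=\epsilon a$.

The rest of this subsection concerns the Moore lattice with $\kappa=1$. We show that droplets grow by pairs of kicks, that repulsive links let single kicks start them, and that the pure lattice needs at least seven nearly simultaneous kicks. Nucleation and growth are known to control the response of the pure kinetic Ising model \cite{SRN}, and pores are known to help nucleation \cite{PS}. Our growth rule is related to threshold growth \cite{GG}.

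We put $\Lambda=\log^2(1/a)$ and call a probability \emph{negligible} if it is smaller than every power of $a$.

\emph{Growth.} Give the sites half-integer coordinates, and let $D=\{|x|+|y|\le3\}$. This diamond has 24 sites, in rows of lengths $2,4,6,6,4,2$, each with at least four neighbors in $D$. A translate of $D$ is \emph{clean} if its internal links are all attractive. It is then cohesive.

If $D$ and $D+(1,0)$ are clean, their union is obtained from $D$ by adding in turn the pairs
\begin{gather}
\{(\tfrac32,\tfrac52),(\tfrac52,\tfrac32)\},\quad
\{(\tfrac32,-\tfrac52),(\tfrac52,-\tfrac32)\},\nonumber\\
\{(\tfrac72,\tfrac12),(\tfrac72,-\tfrac12)\}.
\end{gather}
Each new site has attractive links to its partner and to three earlier sites, so every intermediate set is cohesive. By symmetry, alignment spreads along any path of clean diamonds, with $r=2$ in (\ref{grow}).

\emph{Seeds.} Divide the lattice into $18\times18$ blocks, and assign each link to the block of its lexicographically first endpoint. In coordinates centered on a block, its \emph{pocket} is the square $P=\{|x|,|y|\le5/2\}$. Its \emph{collar} is the union of the diamonds centered at the integer points with $\max(|x|,|y|)=6$. The collar lies in the block, is disjoint from $P$, and contains all outside neighbors of $P$.

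Call the sites $i+(-1,1)$, $i+(-1,0)$, $i+(-1,-1)$ and $i+(0,1)$ the predecessors of $i$. A block is \emph{pure} if all its links are attractive. It is a \emph{seed} if its repulsive links are exactly those joining a site of $P$ to one of its predecessors outside $P$. Blocks of either kind are called \emph{open}.

The collar diamonds of an open block are clean. The collars of two open blocks sharing a side are joined by clean diamonds, centered on the line between the block centers. In a seed, the diamonds centered at $(j,0)$, $0\le j\le6$, are clean too, since no repulsive link has both ends in $\{x\ge-5/2,\ |y|\le5/2\}$. They connect the pocket to the collar.

Suppose that the collar of a seed is minus at the start of a positive half-cycle. With probability $324^{-36}$, the first 36 kicks in the block visit the sites of $P$ column by column from the left, each column from the top. They all occur before time $\epsilon T$, except with negligible probability. Until the last of them the collar stays minus, being cohesive and unkicked.

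Each kicked site of $P$ then receives $+1$ from each of its four predecessors. Indeed, a predecessor is either an earlier plus site of $P$ or a minus collar site joined by a repulsive link. So the kicked site has $h_i\ge0$ and stays plus. At the end $D\subset P$ is aligned, and we say that the seed has \emph{fired}. The same holds with the signs reversed. The probability of this order of kicks does not depend on $a$, and different blocks are independent.

\emph{Six kicks do not suffice at $p=0$.} The \emph{closure} of a set of sites is obtained by repeatedly adding any site with at least five neighbors in the set. It stays inside the bounding rectangle of the set. We claim that the closure $Z$ of at most six sites in the plane has no nonempty cohesive subset.

Suppose that $S$ were such a subset, and consider an extreme row, column or diagonal of $S$. The first and last sites of $S$ on this line have only four possible neighbors in $S$, so all four are present. An extreme row thus has at least two sites, and the next row at least four. The same is true of columns. Hence $S$ meets at least four rows and four columns, and $|S|\ge2+4+4+2=12$. The end sites of an extreme diagonal and their neighbors meet at least five diagonals of the other direction.

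So $Z$ meets at least $4+4+5+5=18$ lines. Each line carries fewer links of $Z$ than sites, and $Z$ therefore has at most $4|Z|-18$ internal links.

Let $s$ be the number of sites added in forming $Z$. As $|Z|\ge12$, we have $s\ge6$. Each added site brings at least five links. In addition, five neighbors of the first added site have at least two links among themselves. Thus $5s+2\le4(6+s)-18$, or $s\le4$. This contradiction proves the claim. It follows that $Z$ can be ordered so that each site has at most three later neighbors.

\emph{Stability of consensus at $p=0$.} Start from all minus and run for a time $\tau$, with $N$ and $\tau$ bounded by powers of $1/a$. We use the rectangle-merging argument of bootstrap percolation \cite{AL}. To each positive kick at $(i,t)$, attach the box formed by the $3\times3$ square around $i$ and the interval $[t,t+\Lambda]$. Repeatedly replace two intersecting boxes by the smallest box containing both.

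A box built from $j$ kicks has sides at most $3j$, $3j$ and $j\Lambda$. The first box built from more than six kicks has at most twelve. Its appearance therefore requires seven kicks in a region of size $36\times36\times12\Lambda$, which has probability
\begin{equation}
O(N\tau a^7\Lambda^6).
\label{seven}
\end{equation}
Otherwise we end with disjoint boxes of at most six kicks each. Except with negligible probability, every site is also consulted in every interval of length $\Lambda/324$.

On these events, induction over the updates shows that each plus spin lies in a box, within the closure of its kicked sites. Indeed, a site with a plus neighbor in one box belongs to that box, and so has no plus neighbors from another. A consultation can flip it to plus only if it has five neighbors in the closure. After the last kick of a box, consultations in the order found above turn the sites of the closure to minus one by one, and none can flip back. There are fewer than 324 of them, so this is finished before the box ends.

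\emph{Thick sets invade at $p=0$.} Call a nonempty set $M$ \emph{thick} if each of its sites has at least five neighbors in $M$. We claim that $M$ can be enlarged to the whole periodic lattice through cohesive sets, adding at most two sites at a time.

Let $x\notin M$ be a horizontal or vertical neighbor of $z\in M$, say $x=z+(0,1)$. At least two of their four common neighbors $z+(\pm1,0)$ and $z+(\pm1,1)$ lie in $M$, so $x$ has at least three neighbors in $M$. If it has four or more, $M\cup\{x\}$ is cohesive.

Otherwise exactly two common neighbors lie in $M$. Let $y$ be one of $z+(\pm1,0)$ outside $M$ if there is one, and let $y=z+(1,1)$ if not. Then $y\notin M$ is adjacent to $x$, and is itself a horizontal or vertical neighbor of $M$. So $M\cup\{x,y\}$ is cohesive. Treating every $x$ in this way gives the union of five translates of $M$. This union is again thick, and iteration proves the claim.

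\subsection{Macroscopic point of view}

We now turn these local facts into bounds on $R$. Suppose that a mean fraction $v\ge1/2$ of the nodes is aligned with the signal from time $2\epsilon T$ to the end of each half-cycle. The sine component of $\langle m\rangle$ then gives
\begin{equation}
R\ge\left[(2v-1)^2-O(\epsilon)\right]\Rmax,
\label{square}
\end{equation}
and likewise for $R_n$. We always let $\epsilon\to0$ last.

\emph{The lattice at small $p$.} The types of different blocks are independent, and a block is pure with probability $1-O(p)$. Put $\ell=\lceil\Lambda^{3/4}\rceil$. If 18 does not divide $L$, we discard the leftover strips and all blocks within $\ell$ blocks of them. This removes a fraction $O(\ell/L)=o(1)$ of the sites.

The Peierls bound \cite{Grim} states that, in planar site percolation with density $\delta$ of closed sites, a given site fails to lie in an infinite open cluster with probability $O(\delta)$. Hence, with probability $1-O(p)$, a given block and its eight neighbors are pure and the block lies in a connected set of $\ell$ open blocks. This event involves only distances much smaller than $L$.

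Choose that set using only the pattern of open blocks. Given this pattern, open blocks are independently seeds with a probability $\rho(p)>0$. So the set contains at least $\rho\ell/2$ seeds with probability $1-o(1)$.

Fix a network and a block with these properties. Let $U$ be the union of the $\ell$ collars and of the diamonds centered in the given block. These diamonds are clean and cover the block. Call a half-cycle successful if $U$ is aligned from time $2\epsilon T$ onward. One aligned pocket or collar diamond is enough for success, except with negligible probability. This follows from (\ref{grow}) with $r=2$ and $j=O(\ell)$, because $a^2T=2\pi a^{2-\gamma}$ grows as a power of $1/a$.

After a successful half-cycle every collar opposes the new signal. Up to a negligible term, the chance that no seed fires is then at most $(1-324^{-36})^{\rho\ell/2}$, which is negligible too. So a success is followed by a failure only with negligible probability. This proves (\ref{low}) for $R_n$ from the all-minus state, by (\ref{square}).

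From an arbitrary state, a half-cycle is successful with probability at least $c\,a^{24}$, since a collar diamond can be kicked into alignment directly. In the periodic regime the failure probability is thus at most a negligible quantity divided by $c\,a^{24}$. This proves (\ref{low}) for $R$.

\emph{Regular networks at $p=1$.} Let $w$ be the fraction of nodes with $\mu_ih_i<0$. The energy $-\sum_{i<j}\omega_{ij}\mu_i\mu_j$ has range at most $kN$. A kick raises it by at most $2k$. A consultation never raises it, and lowers it by at least 2 at a node counted in $w$. The mean of $w$ over a time $\tau$ is therefore $O(a+1/\tau)$, from any initial state.

Every plus node not counted in $w$ has at least $k/2$ minus neighbors. Counting these links gives
\begin{equation}
\frac k2\left(\frac{1+m}2-w\right)\le k\,\frac{1-m}2 .
\end{equation}
Together with the mirror inequality, this yields $|m|\le(1+2w)/3$. Equation (\ref{anti}) follows for $R$ and $R_n$, on the lattice and on the ring.

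\emph{The lattice at $p=0$, any size.} Start from all minus and let $\tau=nT$. Except with exponentially small probability, a spin is influenced up to time $\tau$ only by sites within distance $C\tau$, as one sees by counting chains of successive clock rings. We may therefore take $N=O(\tau^2)$ in (\ref{seven}). A given spin is then plus with probability $O(\tau^3a^7\Lambda^6+a\Lambda)$. This tends to zero because $3\gamma<7$, so $R_n(0)=o(\Rmax)$.

\emph{The lattice at $p=0$, periodic regime.} Now let $N\le a^{-(\gamma-2)/4}\le a^{-1/12}$. We first show that consensus is reached from any state.

Consider the last $(a\Omega)^{-3/5}$ time units of a positive half-cycle. In this window $\int f\,dt\ge c\,a^{-3/5}$ and $\int f^2dt\le Ca^{3/5}$. The following three events have probability $1-o(1)$.

(i) Every site is consulted in every interval of length $\Lambda$.

(ii) All kicks are more than $2N\Lambda$ apart and more than $2N\Lambda$ from the ends of the window. The probability of a closer pair is $O(N^3\Lambda a^{3/5})$.

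(iii) Every site is kicked in each of $N+1$ consecutive parts of the window having equal $\int f\,dt$.

The energy allows at most $2N$ flips between kicks. By (i) and (ii), the system is therefore stable under consultations just before each kick and at the end of the window. The plus set of a stable state is cohesive, so it can only grow. A minus site with four neighbors in that set joins it when kicked.

By (iii), the plus set thus grows in each part of the window until the minus set is empty or thick. A stable state with a thick minus set is restored after an isolated kick, since the other minus sites keep four minus neighbors and the kicked site has five. So at the end of the half-cycle the minus set is empty or thick.

In the second case it invades the lattice during the negative half-cycle, by (\ref{grow}) with $r=2$ and $j\le N$. Each period thus has a consensus at its middle or its end with probability $1-o(1)$, whatever its initial state.

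Except with negligible probability, such a consensus has occurred in the $\lceil\Lambda\rceil$ periods before the current one. Apply the stability argument from the first of these times, and let $s=\pm1$ be the sign of that consensus. The exceptional probability (\ref{seven}) is $O(NTa^7\Lambda^7)=o(a)$. Outside this event, $\sigma_i\ne s$ requires four dissenting neighbors, and hence four nearby kicks within a time $6\Lambda$. This has probability $O(a^4\Lambda^4)=o(a)$.

So $\langle G(t)\rangle$ is constant over the current period up to $o(a)$, and (\ref{fourier}) gives $R(0)=1+o(1)$. This completes Result 3.

\emph{The ring.} Any $r+1$ consecutive nodes with attractive internal links are cohesive. Where all links are attractive, such a segment extends one node at a time.

Fix a node $x$, and let $(i,j)$, $i<j$, be the first repulsive link to its right. With probability $1-O(p)$, no repulsive link starts within distance $4r$ of $x$, the node $i$ is within distance $p^{-2}/2$ of $x$, and no other repulsive link starts within distance $4r$ of $i$.

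Consider any state during a positive half-cycle. If $\mu_j=-1$, kick $i-r,\dots,i-1$ and then consult $i$. Its field is at least $r+1-(r-1)>0$, so the segment $\{i-r,\dots,i\}$ becomes plus. If $\mu_j=+1$, then $r$ kicks make $\{j,\dots,j+r\}$ plus. This segment extends leftward to $i+1$, and adding the pair $\{i-1,i\}$ keeps it cohesive.

In both cases the first step has probability at least $c(\epsilon a)^r$ per unit time, and the aligned set then extends to $x$ in a bounded number of steps of at most two nodes. Negative half-cycles are symmetric. Since $a^rT\to\infty$, Eqs.~(\ref{grow}) and (\ref{square}) give (\ref{low}).

At $p=0$, with probability $1-o(1)$, the ring reaches a stable state before the first kick of a half-cycle. If this state is not a consensus, its aligned nodes form a nonempty cohesive set. At most $r$ more nodes complete a segment, which then sweeps the ring. So a consensus occurs in the half-cycle with probability $1-o(1)$.

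From then on, every consultation returns the consensus sign as long as at most $r$ nodes dissent. Until this fails, the spins coincide with independent ones, each dissenting with probability at most $a$. The chance that $r+1$ dissent together within two periods is $O(Ta^{r+1})=o(1)$. Hence $R(0)=o(\Rmax)$, which completes Result 4.

\emph{Random networks with weak repulsion.} At $p=1-1/k$, the attractive links form a random graph with link probability $1/N$. The size of the attractive cluster of a node converges in law to the total size of a critical Poisson branching process. That size is finite almost surely, and equals one with probability $1/e$. For a large fixed $r$, a mean fraction arbitrarily close to $1-1/e$ of the nodes therefore lies in clusters of size between 2 and $r$.

With probability $1-o(1)$, every node of such a cluster has at most $2k$ repulsive links. For $\kappa\le1/(2k)$ the cluster is then cohesive. For small $\Omega$, Eq.~(\ref{grow}) with $S_0$ empty shows that it aligns in each half-cycle with probability close to one. By (\ref{square}), $R$ exceeds any given number below $(1-2/e)^2\Rmax=0.113\ldots/a^2$. This is Result 2(b). The values $R(0)$ and $R(1)$ do not depend on $\kappa$, and remain those of Result 1.

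\emph{Comparison with mean-field theory.} The approximation of \cite{VTS} replaces $G$ in (\ref{drift}) by $M(p)\sign m$ and drops $X$. If $M(p)>a/(1-a)$, then $m$ never changes sign and $R=1/(1+\Omega^2)$. Otherwise $|m|\le2a$ asymptotically, and $R\le64/\pi^2$. That approximation therefore has a bounded gain, and misses the growth as $a^{-2}$ found in Results 2(b), 3 and 4.

\section{Conclusion}
\label{sec:end}

We have proved that quenched repulsive links induce a resonance in the forced majority-rule model. On random networks of large degree it occurs for every subthreshold signal, every frequency and every strength of repulsion. The peak lies in a window of width $O(k^{-1/2})$, as mean-field theory suggested, but its height persists as the window closes. On square lattices and rings, repulsive links act as nucleation centers and bring the gain for weak, slow signals to its upper limit $16/(\pi^2a^2)$. A small density of them suffices, with no tuning to an order-disorder transition.

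The results are asymptotic and we have not optimized the constants. In particular, our $\Delta$ is very small and our lattice seeds are very rare, so the proofs do not cover the values $k=10$, $a=0.15$ simulated in \cite{VTS}. Also open are small-world networks, the periodic regime of the pure lattice at arbitrarily large $N$, and the growth of the peak as $a\to0$ on random networks with $\kappa=1$.

\end{document}
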